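\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op^w}}

\begin{document}

\title{A short proof of generic growth of Sobolev norms for\\ completely resonant quantum harmonic oscillators on $\R^d$}
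\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation
$$\im\pa_t u=\tfrac12(-\Delta+|x|^2)u+V(t,x,D)u,\qquad x\in\R^d,$$
with $V$ a selfadjoint, $2\pi$-periodic, classical pseudodifferential operator of order zero. For $d=2$, Langella, Maspero and Rotolo proved that the symbols whose resonant average has an escape function form an open and dense set, and that each of them produces solutions whose Sobolev norm of index $s$ grows like $t^s$. We give a short proof of both statements, valid for every $d\geq1$. Density comes from an explicit quadratic escape function near a nondegenerate maximum of the average. Growth comes from a single almost monotone observable, and occurs for one Gaussian initial datum and all $s>0$ at once. The only external input is the basic Weyl calculus.
\end{abstract}

\tableofcontents

\section{Introduction}

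This paper concerns the transfer of energy to high modes in the equation
\begin{equation}\label{eq}
\im\pa_t u=H_0u+V(t,x,D)u,\qquad H_0:=\tfrac12(-\Delta+|x|^2),\qquad x\in\R^d,
\end{equation}
where $V$ is a selfadjoint pseudodifferential operator of order zero with period $2\pi$ in time. The transfer is measured by the norms
$$\|u\|_s:=\|H_0^su\|_{L^2},\qquad s\in\R,$$
and $\cH^s$ denotes the corresponding scale of Hilbert spaces. The flow of $H_0$ preserves all these norms. However, the period of $V$ equals that of every classical trajectory of the oscillator, so the effects of $V$ can accumulate. Typically they do.

\begin{theorem}\label{thm:informal}
Let $d\geq 1$. For $V$ in an open and dense set, equation \eqref{eq} has a solution with Gaussian initial datum such that $\|u(t)\|_s\geq c_s(1+t)^s$, with $c_s>0$, for all $s>0$ and $t\geq0$.
\end{theorem}

The precise version is Theorem \ref{thm:main}. For $d=2$, with an initial datum that may depend on $s$, it is the main theorem of Langella, Maspero and Rotolo \cite{LMR}. Our purpose is to give a simpler proof of their theorem. The proof works unchanged in every dimension, and to our knowledge the result is new for $d\geq3$.

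The open and dense set is defined through the average $h$ of the principal symbol of $V$ along the classical flow. This is a homogeneous function of degree zero on phase space. One asks for an \emph{escape function}: a symbol $a$ of at most quadratic growth with $\{h,a\}\geq\delta>0$ on some band of energy levels of $h$. There are two things to prove: that a generic $h$ has an escape function, and that an escape function forces growth.

For the first, \cite{LMR} fixes a regular level of $h$ and deforms it, using the theorems of Peixoto and Gray, until its characteristic foliation is Morse--Smale. The escape function is then assembled from the attractors and repellors of the foliation, following Colin de Verdi\`ere \cite{CdV}. We use instead the freedom to \emph{choose} the level. After an explicit small perturbation, $h$ has a unique and nondegenerate maximum on the unit sphere. On the levels just below it, a product of two linear forms is an escape function, as one sees from the second order Taylor expansion of $h$.

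For the second, \cite{LMR} proves a Mourre estimate and applies the abstract theorem of Maspero \cite{Mas22}, which rests on a normal form of arbitrarily high order and on local energy decay. We work directly with the quantization of
\begin{equation}\label{intro.b}
g(p)\,f\Big(\frac{a}{T+t+h_0}\Big),
\end{equation}
where $p$ is the average of the full symbol of $V$, $h_0$ is the symbol of $H_0$, $g$ is a bump function and $f$ is a smooth increasing step. The function \eqref{intro.b} is nondecreasing along the flow of $p$, and it is supported where $h_0\gtrsim T+t$. After one correction, the time derivative of its quantum expectation is bounded below by $-C(T+t)^{-2}$. For large $T$ an expectation that starts close to $1$ therefore stays above $\frac12$ forever, and this gives the lower bound for every $s$.

\medskip
\noindent{\bf Related literature.}
Delort \cite{Del} found the first periodic perturbation of order zero of the one dimensional oscillator with growth $t^s$. Other constructions for harmonic oscillators are in \cite{Mas19,Tho,FR}. Maspero gave a general sufficient condition in \cite{Mas22}, and proved genericity for $d=1$ in \cite{Mas23}. The rate $t^s$ cannot be exceeded \cite{MR}, and for nonresonant time frequencies the growth is slower than any power \cite{BGMR}. Escape functions for Hamiltonians of degree zero were developed in \cite{CdVSR,CdV} in the study of forced waves.

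Several ideas used below have a history. Monotone observables of the form $f(A/t)$ come from the minimal velocity estimates of Sigal and Soffer; see \cite{HSS}. Those estimates also underlie \cite{Mas22}. Adding $h_0$ to the denominator in \eqref{intro.b} keeps the observable in a fixed symbol class, so that no functional calculus is needed. Our correction term is the first averaging step of \cite{Del,Mas22,Mas23}, applied to the observable rather than to the equation. Rivi\`ere and Rotolo \cite{RR} obtained exponential growth for Morse--Smale transport equations directly from an escape function and a positive commutator argument. Finally, our escape function generalizes the example in \cite[Appendix A]{LMR}, where $-x_1\xi_1$ is shown to be an escape function for $x_1^2/(|x|^2+|\xi|^2)$. Its geometric meaning is the standard example of Giroux's theory of convex surfaces \cite{Gir}: a sphere transverse to a contact dilation.

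\subsection{Main result}

Write $z=(x,\xi)\in\R^{2d}$, $h_0(z):=\frac12|z|^2$, $\Sp:=\{|z|=1\}$ and $\T:=\R/2\pi\mathbb Z$. With $J(x,\xi):=(\xi,-x)$, the Poisson bracket and the flow of $h_0$ are
$$\{f,g\}:=J\nabla f\cdot\nabla g,\qquad \phi^t(z):=(\cos t)\,z+(\sin t)\,Jz .$$
The maps $J$ and $\phi^t$ are orthogonal, and $J$ is antisymmetric.

\begin{definition}[Symbols]
For $m\in\R$, $\bS^m$ is the Fr\'echet space of smooth functions on $\R^{2d}$ for which all the seminorms
$$\wp^m_j(f):=\sum_{|\alpha|\leq j}\ \sup_{z}\ (1+|z|^2)^{\frac{|\alpha|}2-m}\,|\pa^\alpha f(z)|$$
are finite. We write $f\in\bS^m_{cl}$ if $f-f_m\in\bS^{\mu}$ for some $\mu<m$ and some smooth $f_m$ with $f_m(rz)=r^{2m}f_m(z)$ for $r\geq1$, $|z|\geq1$. The function $f_m$, which is uniquely determined on $\{|z|\geq 1\}$, is the \emph{principal symbol} of $f$.
\end{definition}

We denote by $C^0(\T,\bS^0_{cl})$ the set of continuous maps $v\colon\T\to\bS^0$ whose values are real valued elements of $\bS^0_{cl}$. Its seminorms $\wp_{\T,j}$ are defined like $\wp^0_j$, with the supremum also taken over $t$. They give the distance
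$$\mathtt d(v,v'):=\sum_{j\geq0}2^{-j}\frac{\wp_{\T,j}(v-v')}{1+\wp_{\T,j}(v-v')} .$$
The operator in \eqref{eq} is $V(t,x,D)=\Op(v(t,\cdot))$, where
$$\Op(f)u(x):=(2\pi)^{-d}\iint e^{\im(x-y)\cdot\xi}f\Big(\frac{x+y}2,\xi\Big)u(y)\,\di y\,\di\xi .$$

\begin{definition}[Resonant average]
For $v\in C^0(\T,\bS^0)$ we put
$$\la v\ra(z):=\frac1{2\pi}\int_0^{2\pi}v(t,\phi^tz)\,\di t .$$
If $v\in C^0(\T,\bS^0_{cl})$ has principal symbol $v_0$, then $h_v$ is the function on $\R^{2d}\setminus\{0\}$ that is homogeneous of degree zero and equals $\la v_0\ra$ on $\{|z|\geq1\}$.
\end{definition}

For $z=(x,\xi)$, let $\varphi_z(y):=\pi^{-d/4}e^{\im\xi\cdot y-|y-x|^2/2}$ be the normalized Gaussian centred at $z$.

\begin{theorem}\label{thm:main}
Let $d\geq1$. Let $\cV$ be the set of $v\in C^0(\T,\bS^0_{cl})$ for which there are an interval $I\subset h_v(\Sp)$ of positive length, a real symbol $a\in\bS^1_{cl}$ and $\delta>0$ with
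\begin{equation}\label{escape}
\{h_v,a\}\geq\delta\qquad\text{on }\ h_v^{-1}(I)\cap\{|z|\geq1\} .
\end{equation}
\begin{enumerate}
\item[(i)] {\bf Genericity.} $\cV$ is open and dense in $C^0(\T,\bS^0_{cl})$ for the distance $\mathtt d$.
\item[(ii)] {\bf Instability.} For each $v\in\cV$ there is $z_0\in\R^{2d}$ with the following property. The solution of \eqref{eq} with $u(0)=\varphi_{z_0}$ belongs to every $\cH^s$, and for each $s>0$ there is $c_s>0$ such that
\begin{equation}\label{growth}
\|u(t)\|_s\geq c_s(1+t)^s\qquad\forall\,t\geq0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=2$, $\cV$ is the set considered in \cite{LMR}. The requirement on $I$ is written there as $I\subset\operatorname{Ran}\la v_0\ra$. As in Section 5 of that paper, this refers to the values taken on $\Sp$, since $v_0$ is arbitrary inside the unit ball.

Allowing $I$ to be a single point $E\in h_v(\Sp)$ does not enlarge $\cV$. Indeed, by scaling, the principal symbol $a_1$ of $a$ then satisfies $\{h_v,a_1\}\geq\delta$ on $h_v^{-1}(E)\cap\Sp$. So $E$ is a regular value, interior to $h_v(\Sp)$, and by compactness $\{h_v,a_1\}\geq\delta/2$ on the nearby levels.
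\end{remark}

\noindent{\bf Plan of the paper.} Section \ref{sec:prel} lists the facts from the Weyl calculus that we need. The escape function is constructed in Section \ref{sec:escape}, and item (i) is deduced in Section \ref{sec:gen}. Item (ii) is proved in Section \ref{sec:growth}, which does not depend on Section \ref{sec:escape}.

\section{Preliminaries}\label{sec:prel}

\subsection{Symbolic calculus}

We write $(\cdot,\cdot)$ for the scalar product of $L^2$, and $\gamma(z):=\pi^{-d}e^{-|z|^2}$. The following facts are classical; see \cite[Chapter IV]{Shu}, \cite[Sections 18.5 and 18.6]{Hor} and \cite{Fol}.

\begin{proposition}\label{prop:calc}
Let $f\in\bS^m$, $g\in\bS^n$ and $s\in\R$.
\begin{enumerate}
\item[(a)] $\Op$ maps $\bS^m$ continuously into the bounded operators from $\cH^s$ to $\cH^{s-m}$. Real symbols give symmetric operators.
\item[(b)] $\im[\Op(f),\Op(g)]=\Op(\{f,g\}+r)$, and $(f,g)\mapsto r$ is continuous from $\bS^m\times\bS^n$ to $\bS^{m+n-2}$. In particular the symbol of the commutator depends continuously on $(f,g)$ as an element of $\bS^{m+n-1}$.
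\item[(c)] $e^{\im tH_0}\Op(f)e^{-\im tH_0}=\Op(f\circ\phi^t)$.
\item[(d)] $(\Op(f)\varphi_z,\varphi_z)=(f*\gamma)(z)$, and for Schwartz functions $u$
$$(\Op(f*\gamma)u,u)=(2\pi)^{-d}\int f(z)\,|(u,\varphi_z)|^2\,\di z .$$
\end{enumerate}
\end{proposition}

Since $\gamma$ is even and has integral one, Taylor's formula shows that
\begin{equation}\label{conv}
f\mapsto f*\gamma-f\quad\text{is continuous from $\bS^m$ to $\bS^{m-1}$.}
\end{equation}
Together with (a) and (d), this gives the sharp G\aa rding inequality in the form
\begin{equation}\label{garding}
(\Op(f)u,u)\geq-C\|u\|_0^2\qquad\text{for all $f\geq0$ in a given bounded subset of $\bS^1$.}
\end{equation}

\subsection{The resonant average}

Let $v\in C^0(\T,\bS^0)$ be real, and put $w(t,z):=v(t,\phi^tz)$. Composition with $\phi^t$ is bounded on $\bS^0$, uniformly in $t$. Also $\pa_t(f\circ\phi^t)=\{h_0,f\}\circ\phi^t$ is bounded in $\bS^0$ for each $f\in\bS^0$. Hence $w\in C^0(\T,\bS^0)$ and $\la v\ra\in\bS^0$. By Proposition \ref{prop:calc}(c), the substitution $\psi(t)=e^{\im tH_0}u(t)$ turns \eqref{eq} into
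\begin{equation}\label{inter}
\im\pa_t\psi=W(t)\psi,\qquad W(t):=\Op(w(t,\cdot)) .
\end{equation}
On each $\cH^s$ this is a linear ordinary differential equation with bounded, norm continuous coefficients. So it has unique global solutions. They conserve the $L^2$ norm, and $\|\psi(t)\|_s=\|u(t)\|_s$.

To compare functions of degree zero we use the notation
$$N(f)(z):=|f(z)|+|z|\,|\nabla f(z)| .$$

\begin{lemma}\label{lem:av}
For $v\in C^0(\T,\bS^0_{cl})$ the function $h_v$ is smooth and depends linearly on $v$. Moreover
$$\sup_{|z|\geq1}N(h_v)\leq\wp_{\T,1}(v),\qquad \lim_{R\to\infty}\ \sup_{|z|\geq R}N\big(\la v\ra-h_v\big)=0 .$$
\end{lemma}

\begin{proof}
If $f\in\bS^0_{cl}$ and $|z|\geq1$, then
$$|z|^{|\alpha|}\pa^\alpha f_0(z)=\lim_{r\to\infty}|rz|^{|\alpha|}(\pa^\alpha f)(rz).$$
So on $\{|z|\geq 1\}$ the function $f_0$ is linear in $f$, its derivatives are controlled by the seminorms of $f$, and $N(f_0)\leq\wp^0_1(f)$. It follows that all $z$-derivatives of $v_0$ are continuous in $t$ there, so $h_v$ is smooth. Since $N(f\circ\phi^t)=N(f)\circ\phi^t$, averaging gives the first estimate, and also
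$$\sup_{|z|\geq R}N\big(\la v\ra-h_v\big)\leq\frac1{2\pi}\int_0^{2\pi}\sup_{|z|\geq R}N\big(v(t,\cdot)-v_0(t,\cdot)\big)\,\di t,\qquad R\geq1 .$$
The integrand is at most $2\wp_{\T,1}(v)$, and for each $t$ it tends to $0$ as $R\to\infty$. Dominated convergence concludes the proof.
\end{proof}

\section{An escape function near a maximum}\label{sec:escape}

\begin{proposition}\label{prop:escape}
Let $h\colon\R^{2d}\setminus\{0\}\to\R$ be smooth and homogeneous of degree zero. Assume that $h|_\Sp$ attains its maximum at a single point $\zeta$, and that this maximum is nondegenerate. Then there are a real quadratic form $a$, an interval $I\subset h(\Sp)$ of positive length and $\delta>0$ such that $\{h,a\}\geq\delta$ on $h^{-1}(I)$.
\end{proposition}

\begin{proof}
The map $y\mapsto(\zeta+y)/|\zeta+y|$, $y\in\zeta^\perp$, parametrizes $\Sp$ near $\zeta$. Hence there is a positive definite symmetric operator $Q$ on $\zeta^\perp$ with
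\begin{equation}\label{taylor}
h(\zeta+y)=h(\zeta)-\tfrac12\,Qy\cdot y+O(|y|^3),\qquad y\in\zeta^\perp .
\end{equation}
Since $J\zeta$ is a nonzero vector of $\zeta^\perp$, we can define
\begin{equation}\label{def.a}
\nu:=-Q^{-1}J\zeta\in\zeta^\perp\setminus\{0\},\qquad a(z):=(J\zeta\cdot z)\,(J\nu\cdot z) .
\end{equation}
As $J$ is orthogonal,
$$\{h,a\}(z)=(J\nu\cdot z)\,\big(\nabla h(z)\cdot\zeta\big)+(J\zeta\cdot z)\,\big(\nabla h(z)\cdot\nu\big) .$$
We evaluate the four factors at $z=\zeta+y$, with $y\in\zeta^\perp$ small. By \eqref{taylor}, the projection of $\nabla h(z)$ on $\zeta^\perp$ is $-Qy+O(|y|^2)$. By homogeneity, $\nabla h(z)\cdot z=0$. Therefore
\begin{align*}
J\nu\cdot z&=-\nu\cdot J\zeta+O(|y|)=Q\nu\cdot\nu+O(|y|),\\
\nabla h(z)\cdot\zeta&=-\nabla h(z)\cdot y=Qy\cdot y+O(|y|^3),\\
J\zeta\cdot z&=J\zeta\cdot y,\\
\nabla h(z)\cdot\nu&=-y\cdot Q\nu+O(|y|^2)=J\zeta\cdot y+O(|y|^2).
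\end{align*}
This gives
\begin{equation}\label{key}
\{h,a\}(\zeta+y)=(Q\nu\cdot\nu)\,(Qy\cdot y)+(J\zeta\cdot y)^2+O(|y|^3),
\end{equation}
which is positive for small $y\neq0$.

The function $\{h,a\}$ is homogeneous of degree zero. So it is positive on $U\setminus\{\zeta\}$, for some small open neighbourhood $U$ of $\zeta$ in $\Sp$. The maximum $M$ of $h$ on $\Sp\setminus U$ is less than $h(\zeta)$. Take any compact interval $I\subset(M,h(\zeta))$ of positive length. Then $I\subset h(\Sp)$ because $\Sp$ is connected, and $h^{-1}(I)\cap\Sp$ is a compact subset of $U\setminus\{\zeta\}$. We let $\delta$ be the minimum of $\{h,a\}$ on this set.
\end{proof}

\begin{remark}
The choice \eqref{def.a} has a geometric explanation, which the proof does not need. The Hamiltonian flow of $a$ induces a contact flow on $\Sp$ that fixes $\zeta$. Its linearization expands the contact hyperplane $\{y\in\zeta^\perp: J\zeta\cdot y=0\}$ at the rate $Q\nu\cdot\nu$, and the line $\R\nu$ at twice that rate. We chose $\nu$ to be $Q$-orthogonal to the hyperplane. This makes the flow transverse to the small, nearly ellipsoidal level sets of $h$ around $\zeta$.
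\end{remark}

\section{Genericity of $\cV$}\label{sec:gen}

Here we prove Theorem \ref{thm:main}(i).

\subsection{Openness}

The next lemma will also be used in Section \ref{sec:growth}.

\begin{lemma}\label{lem:stab}
Let $v\in\cV$, with $I,a,\delta$ as in \eqref{escape}, and choose $E\in\R$, $\eta>0$ with $[E-3\eta,E+3\eta]\subset I$. There is $\eps\in(0,\eta)$ such that, at any point $z$ with $|z|\geq1$ and for any real function $k$ that is smooth near $z$,
$$N(k-h_v)(z)\leq\eps\ \text{ and }\ |k(z)-E|\leq2\eta\quad\Longrightarrow\quad\{k,a\}(z)\geq\delta/2 .$$
\end{lemma}

\begin{proof}
The assumptions give $h_v(z)\in I$. Since $|\nabla a(z)|\leq C|z|$ for $|z|\geq1$, we obtain $\{k,a\}(z)\geq\delta-C\eps$.
\end{proof}

\begin{proposition}
The set $\cV$ is open.
\end{proposition}

\begin{proof}
Let $v\in\cV$, take $E,\eta,\eps$ as in Lemma \ref{lem:stab}, and let $\wp_{\T,1}(v'-v)<\eps$. By Lemma \ref{lem:av}, $N(h_{v'}-h_v)\leq\eps<\eta$ on $\{|z|\geq1\}$. Thus $h_{v'}(\Sp)$ is an interval containing $I':=[E-2\eta,E+2\eta]$. By Lemma \ref{lem:stab}, $v'$ satisfies \eqref{escape} with $I'$, $a$ and $\delta/2$.
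\end{proof}

\subsection{Density}

\begin{proposition}
The set $\cV$ is dense.
\end{proposition}

\begin{proof}
Let $v\in C^0(\T,\bS^0_{cl})$, and let $\zeta$ be any maximum point of $h_v$ on $\Sp$. Fix a smooth real function $\chi$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. For $\eps>0$ put
$$v_\eps(t,z):=v(t,z)+\eps\,\chi(|z|)\,\frac{\phi^t\zeta\cdot z}{|z|} .$$
Then $v_\eps\in C^0(\T,\bS^0_{cl})$, and $\mathtt d(v_\eps,v)\to0$ as $\eps\to0$. Since $\phi^t$ is orthogonal,
$$h_{v_\eps}(z)=h_v(z)+\eps\,\frac{\zeta\cdot z}{|z|} .$$
On $\Sp$ both summands are maximal at $\zeta$. The second has no other maximum point, and its Hessian at $\zeta$ is negative definite. So $h_{v_\eps}$ satisfies the hypotheses of Proposition \ref{prop:escape}. Quadratic forms belong to $\bS^1_{cl}$, hence $v_\eps\in\cV$ for every $\eps>0$.
\end{proof}

\section{Growth of Sobolev norms}\label{sec:growth}

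We prove a statement in which the symbols need not be classical.

\begin{proposition}\label{prop:growth}
Let $v\in C^0(\T,\bS^0)$ be real, and put $p:=\la v\ra$. Assume that there are a real symbol $a\in\bS^1$, a number $E$ and constants $\eta,R>0$ such that
\begin{enumerate}
\item[(A1)] $\{p,a\}$ has a positive lower bound on $\Omega:=\{|p-E|\leq2\eta,\ |z|\geq R\}$;
\item[(A2)] the set $\{|p-E|<\eta\}$ is unbounded.
\end{enumerate}
Then there is $z_0$ such that the solution of \eqref{eq} with $u(0)=\varphi_{z_0}$ satisfies \eqref{growth} for every $s>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $v\in\cV$, and take $E,\eta,\eps$ as in Lemma \ref{lem:stab}. By Lemma \ref{lem:av}, there is $R\geq1$ with $N(p-h_v)\leq\eps<\eta$ on $\{|z|\geq R\}$. Lemma \ref{lem:stab} with $k=p$ gives (A1). There is a ray on which $h_v=E$, and $|p-E|<\eta$ on its part outside the ball of radius $R$. This gives (A2), and Proposition \ref{prop:growth} applies.
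\end{proof}

It remains to prove Proposition \ref{prop:growth}. The function $\{p,h_0\}\in\bS^0$ is bounded. So, after multiplying $a$ by a large constant, we may assume that
\begin{equation}\label{norm.a}
\{p,a\}\geq4\big(1+|\{p,h_0\}|\big)\qquad\text{on }\Omega .
\end{equation}

\subsection{Existence of outgoing points}

The initial Gaussian will be centred at a point where $a$ is positive and comparable to $h_0$. Such points exist because a flow that preserves volume cannot be purely incoming.

\begin{lemma}\label{lem:out}
The set $\Gamma:=\{|p-E|\leq\eta,\ a\geq3h_0\}$ is unbounded.
\end{lemma}

\begin{proof}
Put $\tilde a:=a-4h_0$ and $c:=\min_{|z|\leq R}\tilde a$. By \eqref{norm.a}, $\{p,\tilde a\}>0$ on $\Omega$. Suppose that $\Gamma$ is bounded. Then
\begin{equation}\label{proper}
\tilde a(z)\leq-h_0(z)\qquad\text{whenever $|p(z)-E|\leq\eta$ and $|z|$ is large.}
\end{equation}
By (A2) there is a point $z_1$ with $|p(z_1)-E|<\eta$ and $\tilde a(z_1)<c$. Choose nonnegative functions $\theta\in C_c^\infty(E-\eta,E+\eta)$ and $\rho\in C_c^\infty(-\infty,c)$ with $\theta(p(z_1))>0$ and $\rho(\tilde a(z_1))>0$. Define
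$$G(z):=\theta(p(z))\int_{-\infty}^{\tilde a(z)}\rho(\tau)\,\di\tau .$$
By \eqref{proper}, $G$ has compact support. Hence
$$0=\int_{\R^{2d}}\operatorname{div}(G\,J\nabla p)\,\di z=\int_{\R^{2d}}\{p,G\}\,\di z=\int_{\R^{2d}}\theta(p)\,\rho(\tilde a)\,\{p,\tilde a\}\,\di z .$$
The last integrand vanishes outside $\Omega$, is nonnegative on $\Omega$, and is positive at $z_1$. This is a contradiction.
\end{proof}

\subsection{An almost monotone observable}

Fix a smooth nondecreasing function $f$ with $f=0$ on $(-\infty,1]$ and $f=1$ on $[2,\infty)$. Fix also a nonnegative $g\in C_c^\infty(E-2\eta,E+2\eta)$ with $g=1$ on $[E-\eta,E+\eta]$. For $\lambda\geq\lambda_0:=1+\max_{|z|\leq R}|a|$, define
$$q_\lambda:=\frac{a}{\lambda+h_0},\qquad b_\lambda:=g(p)\,f(q_\lambda),\qquad m_\lambda:=\pa_\lambda b_\lambda+\{p,b_\lambda\} .$$

\begin{lemma}\label{lem:b}
As $\lambda$ ranges over $[\lambda_0,\infty)$:
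\begin{enumerate}
\item[(a)] $\lambda^kb_\lambda$ is bounded in $\bS^k$, for each real $k\geq0$;
\item[(b)] $\lambda^2\pa_\lambda b_\lambda$ and $\lambda^2m_\lambda$ are bounded in $\bS^1$;
\item[(c)] $m_\lambda\geq0$ on $\R^{2d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\pa_z^\alpha(\lambda+h_0)^{-1}|\leq C_\alpha(\lambda+h_0)^{-1-|\alpha|/2}$. So $(\lambda+h_0)^{-1}$ is bounded in $\bS^{-1}$, and $q_\lambda$ is bounded in $\bS^0$. By the chain rule, $b_\lambda$ is bounded in $\bS^0$, and
$$\pa_\lambda b_\lambda=-g(p)\,f'(q_\lambda)\,\frac{q_\lambda}{\lambda+h_0}$$
is bounded in $\bS^{-1}$. Both are supported in $\{q_\lambda\geq1\}$, where
\begin{equation}\label{supp}
\lambda\leq a(z)\leq C(1+|z|^2) .
\end{equation}
Thus multiplication by $\lambda^k$ raises their order by at most $k$, with uniform bounds. This proves (a) and the first half of (b). The second half follows because $\{p,\lambda^2b_\lambda\}$ is bounded in $\bS^1$, by (a).

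Since $\{p,g(p)\}=0$, we have
$$m_\lambda=g(p)\,f'(q_\lambda)\,\frac{\{p,a\}-q_\lambda\big(1+\{p,h_0\}\big)}{\lambda+h_0} .$$
At a point where $g(p)f'(q_\lambda)\neq0$ we have $1\leq q_\lambda\leq2$ and $|p-E|\leq2\eta$. Moreover $|z|>R$, by \eqref{supp} and the choice of $\lambda_0$. So the point lies in $\Omega$, and the numerator is positive by \eqref{norm.a}. This proves (c).
\end{proof}

Put $B_\lambda:=\Op(b_\lambda)$. The chain rule also bounds the higher $\lambda$-derivatives of $b_\lambda$ in $\bS^0$, so $B_\lambda$ is a smooth function of $\lambda$ in the operator norm of $L^2$.

\begin{lemma}\label{lem:mono}
There is $C_0$ such that, for all $T\geq\lambda_0$, all $t\geq0$ and every solution $\psi$ of \eqref{inter} with $\psi(0)$ a Schwartz function of $L^2$ norm one,
$$(B_{T+t}\psi(t),\psi(t))\geq(B_T\psi(0),\psi(0))-\frac{C_0}T .$$
\end{lemma}

\begin{proof}
Let $P:=\Op(p)$ and $Y(t):=\int_0^t(W(\tau)-P)\,\di\tau$. Since $p$ is the time average of $w$, the symbol of $Y(t)$ is periodic in $t$, hence bounded in $\bS^0$. Write $\lambda=T+t$ and $B=B_\lambda$, and define the selfadjoint operator
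$$A(t):=B-\im[Y(t),B] .$$
By \eqref{inter}, $\frac{\di}{\di t}(A\psi,\psi)=((\dot A+\im[W,A])\psi,\psi)$. Using $\dot Y=W-P$, we find
\begin{equation}\label{heis}
\dot A+\im[W,A]=\big(\dot B+\im[P,B]\big)-\im[Y,\dot B]+[W,[Y,B]] .
\end{equation}
By Lemma \ref{lem:b}, the symbols of $\lambda B$ and $\lambda^2\dot B$ are bounded in $\bS^1$, and that of $\lambda^2B$ is bounded in $\bS^2$. Each commutator with $Y$ or $W$ lowers the order by one. So Proposition \ref{prop:calc}(a) and (b) give the following bounds in the operator norm of $L^2$, with $C$ independent of $t$ and $T$:
\begin{gather*}
\|[Y,B]\|\leq C\lambda^{-1},\qquad \|[Y,\dot B]\|+\|[W,[Y,B]]\|\leq C\lambda^{-2},\\
\|\dot B+\im[P,B]-\Op(m_\lambda)\|\leq C\lambda^{-2}.
\end{gather*}
The symbols $\lambda^2m_\lambda$ are nonnegative and bounded in $\bS^1$, so \eqref{garding} gives $\Op(m_\lambda)\geq-C\lambda^{-2}$. Inserting these estimates in \eqref{heis}, we obtain
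$$\frac{\di}{\di t}(A\psi,\psi)\geq-\frac{3C}{(T+t)^2} .$$
We integrate from $0$ to $t$, and use $A(0)=B_T$ and $\|A(t)-B_{T+t}\|\leq C/T$. The lemma follows with $C_0=4C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:growth}}

Fix $T\geq\lambda_0$ with $C_0/T\leq\frac14$. If $z\in\Gamma$ and $h_0(z)\geq2T$, then $g(p(z))=1$ and $a(z)\geq3h_0(z)\geq2(T+h_0(z))$, so $b_T(z)=1$. By Proposition \ref{prop:calc}(d) and \eqref{conv},
$$(B_T\varphi_z,\varphi_z)=b_T(z)+O(|z|^{-2})\qquad\text{as }|z|\to\infty .$$
By Lemma \ref{lem:out} we can therefore choose $z_0\in\Gamma$ with $(B_T\varphi_{z_0},\varphi_{z_0})\geq\frac34$. Let $\psi$ solve \eqref{inter} with $\psi(0)=\varphi_{z_0}$. Lemma \ref{lem:mono} gives
$$(B_{T+t}\psi(t),\psi(t))\geq\tfrac12\qquad\forall\,t\geq0 .$$
Now let $s>0$. By Lemma \ref{lem:b}(a) with $k=2s$, the operators $\lambda^{2s}B_\lambda$ are uniformly bounded from $\cH^s$ to $\cH^{-s}$. Hence
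$$\tfrac12\leq\|B_{T+t}\psi(t)\|_{-s}\,\|\psi(t)\|_s\leq C_s\,(T+t)^{-2s}\,\|\psi(t)\|_s^2 .$$
Since $\|u(t)\|_s=\|\psi(t)\|_s$ and $T\geq1$, this is \eqref{growth}. \qed

\end{document}
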